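\documentclass[10pt]{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm d}
\newcommand{\scal}[1]{\langle#1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\title{Scaling Limits of a Random Interface Model\\ with Area Feedback of Arbitrary Strength}
\author{Claude}
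\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the corner flip dynamics on a torus with $N$ sites, with a bias of size $N^{-\gamma}$ that pushes the area under the interface towards zero. Gon\c{c}alves, Hairer and Ricciuti proved that its equilibrium fluctuations converge to an Ornstein--Uhlenbeck process when $\gamma>\frac67$ and $N/2$ is prime, and conjectured the same for $\gamma>\frac12$ and all even $N$. We prove this for every $\gamma$ and all even $N$, and in fact for every confining bias that depends only on the area. The nonlinear term has variance $O(1/N)$ uniformly in the bias, and this rate is optimal. We also determine the hydrodynamic limit and the non-equilibrium fluctuations around smooth profiles of zero area, for every strength of the bias.
\end{abstract}

\tableofcontents

\section{Introduction}
A lattice path whose corners flip at random is one of the simplest models of an interface. Its slopes form an exclusion process, and its large-scale behaviour depends on the size $N^{-\gamma}$ of the bias between upward and downward flips. The \emph{hydrodynamic limit} is the heat equation for $\gamma>1$ and a viscous Hamilton--Jacobi equation for $\gamma=1$, while a bias of order one gives a first-order equation on a shorter time scale \cite{gar88,rez91,kl99}. The \emph{equilibrium fluctuations} of the slopes are Gaussian for $\gamma>\frac12$, and at $\gamma=\frac12$ they solve the stochastic Burgers equation \cite{bg97,gj14}.

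When the interface is confined, the bias comes from a potential depending on the area and the dynamics are reversible. Scaling limits of pinned interfaces and of Young diagrams of this kind were obtained in \cite{el15,fs10}; see also \cite{lltz24} for a general approach to stationary fluctuations.

Gon\c{c}alves, Hairer and Ricciuti \cite{ghr25} introduced a model on the torus in which the confinement is global: the direction of the bias is opposite to the sign of the area. They proved two theorems. The first is a hydrodynamic limit for $\gamma=1$ and $N/2$ odd, under an entropy assumption. The second is the convergence of the equilibrium fluctuations to an Ornstein--Uhlenbeck process for $\gamma>\frac67$ and $N/2$ prime. They conjectured that the latter holds for all even $N$ and at least for $\gamma>\frac12$. They also raised the possibility that, at some critical $\gamma$, the rapid switching of the bias adds a stochastic term to the limit. We know of no later improvement of these results.

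\subsection{Main Results}
Theorem~\ref{thm:eq} proves the conjecture and shows that there is no critical exponent in equilibrium. The Ornstein--Uhlenbeck limit holds along all even $N$ and for every $\gamma$, and even for totally asymmetric flips, where the area takes at most three values. The bias may be any function of the area that admits a reversible probability measure. The nonlinear term always has variance $O(1/N)$, and for the model of \cite{ghr25} this order is attained whenever $\gamma\le\frac12$.

Theorem~\ref{thm:hydro} gives the hydrodynamic limit for every strength of the bias, without arithmetic or entropy assumptions. For $\gamma<1$ there is an initial layer, in which the profile follows a first-order Hamilton--Jacobi equation until its area vanishes. It then follows the heat equation. Theorem~\ref{thm:neq} identifies the fluctuations around smooth solutions of zero area. Here an additional stochastic term does appear, for every $\gamma<\frac32$. It is visible in the slopes precisely when the profile is not flat.

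The main new ingredient is a deterministic construction, Lemma~\ref{lem:main}. By pairing each corner with all the others, we write the nonlinear term as the divergence of a small flow on the state space, up to an error inversely proportional to the number of corners. Neither the flow nor the error depends on the bias. The same construction gives a Hardy-type inequality, which shows that configurations with few corners are rarely visited.

The other tools are adapted from earlier work. Divergences are estimated by the forward-backward martingale method of Lyons and Zheng \cite{lz88}, applied to currents on the state space (for which see \cite{bfg15}). The replacement lemma is in the spirit of \cite{gpv88}. Section~\ref{sec:neq} follows the refinement by Jara and Menezes \cite{jm18} of Yau's relative entropy method \cite{yau91}. To treat the invariant measure we use roots of unity, as in \cite{ghr25}, but an analytic bound replaces the algebraic argument that required primality.

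\subsection{Outline}
Section~\ref{sec:model} contains the definitions and statements, and Section~\ref{sec:flows} the construction of the flows. The three theorems are proved in Sections~\ref{sec:hydro}, \ref{sec:eq} and~\ref{sec:neq}. Appendix~\ref{app:const} treats the dynamics before the area first vanishes, and Appendix~\ref{app:static} the invariant measure. The proof of the conjecture needs only Sections~\ref{sec:flows} and~\ref{sec:eq} and Appendix~\ref{app:static}.

\section{The Model and Main Results}\label{sec:model}
Let $N=2n$ and $\T_N=\Z/N\Z$. All limits are taken along even $N$. The state space $\Omega_N$ consists of the functions $h:\T_N\to\Z$ whose slopes $\eta_x:=h(x)-h(x-1)$ lie in $\{-1,1\}$. Set
\[
\sigma_x:=\tfrac12(\eta_{x+1}-\eta_x),\qquad \kappa_x:=\sigma_x^2=\tfrac12(1-\eta_x\eta_{x+1}),\qquad K:=\sum_x\kappa_x,\qquad Y:=\sum_xh(x).
\]
Thus $\sigma_x$ is $1$ at a local minimum, $-1$ at a local maximum and $0$ elsewhere. The number of corners satisfies $2\le K\le N$, and the area $Y$ has the parity of $n$. Let $h^x$ be obtained by adding $2\sigma_x$ to $h(x)$, and write $D_xf(h):=f(h^x)-f(h)$.

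Given a \emph{feedback} $b=b_N:\Z\to[-1,1]$, let $\{h_t,t\ge0\}$ be the process generated by $N^2\mathcal L$, where
\[
\mathcal Lf:=\sum_xc_xD_xf,\qquad c_x:=\tfrac12\big(\kappa_x-b(Y)\sigma_x\big).
\]
We abbreviate $b(Y)$ to $b$.

\begin{definition}
The feedback is \emph{confining} if there is a probability measure $\varpi$ on $n+2\Z$ with $\varpi(y)(1-b(y))=\varpi(y+2)(1+b(y+2))$ for all $y$. We then fix such a $\varpi$ and let $\mu$ be the probability measure $\mu(h):=\varpi(Y(h))/\mathcal Z_N$.
\end{definition}

The condition on $\varpi$ is detailed balance, so $\mu$ is reversible. Since $\eta$ and $Y$ determine $h$, we have $\mathcal Z_N\le2^N$.

The main example is the \emph{sign feedback} $b(y)=\beta\sgn(y)$, with $\beta=\beta_N\in(0,1]$ and $\sgn(0)=0$. The model of \cite{ghr25} is the case $\beta_N=\tanh(N^{-\gamma})$. With $q=\frac{1-\beta}{1+\beta}$ and $0^0=1$, this feedback is confining with
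\begin{equation}\label{eq:varpi}
\varpi(y)=\frac{\beta}{1+\beta}\times\begin{cases}q^{(|y|-1)/2}&y\text{ odd},\\ 1&y=0,\\ (1+\beta)^{-1}q^{|y|/2-1}&y\ne0\text{ even}.\end{cases}
\end{equation}
For $\beta=\tanh(N^{-\gamma})$ and $n$ odd, this gives the measure $\mu\propto e^{-N^{-\gamma}|Y|}$ of \cite[Lemma~2.1]{ghr25}. For $n$ even, the weight of $\{Y=0\}$ in that formula has to be multiplied by $1-\beta$.

We fix $T>0$ and write $\T=\R/\Z$ and $P_t=e^{t\Delta/2}$. For functions on $\T$ we let $\scal{f,g}=\int_\T fg$, $g_x=g(x/N)$ and $\scal{f,g}_N=\frac1N\sum_xf_xg_x$. Also, $(\nabla_Ng)_x=N(g_{x+1}-g_x)$ and $(\Delta_Ng)_x=N^2(g_{x+1}-2g_x+g_{x-1})$. The law of $h_0$ is denoted by $\mu_N$, and relative entropy by $H(\cdot\|\cdot)$. Constants $c,C$ and those implicit in $O(\cdot)$ never depend on $N$ or on the feedback, and $N$ is always taken large enough.

\subsection{Hydrodynamic Limit}
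Let $u^N_t(v):=N^{-1}h_t(Nv)$, interpolated linearly, so that $u^N_t$ is a $1$-Lipschitz function on $\T$. Given a $1$-Lipschitz function $u_0$ on $\T$ and $0<\alpha<\infty$, set $w^0_t:=P_tu_0$ and
\[
w^\alpha_t:=\frac1\alpha\log P_te^{\alpha u_0}-\frac{\alpha t}2,\qquad w^\infty_t(v):=\max_{v'\in\R}\Big\{u_0(v')-\frac{(v-v')^2}{2t}\Big\}-\frac t2 ,
\]
with $w^\infty_0=u_0$. These solve $\partial_tw=\frac12\Delta w-\frac\alpha2(1-|\nabla w|^2)$ and, in the viscosity sense, $\partial_tw=-\frac12(1-|\nabla w|^2)$. By the symmetry $h\mapsto-h$ it suffices to consider profiles of non-negative area.

\begin{theorem}[Hydrodynamic Limit]\label{thm:hydro}
Consider the sign feedback with $N\beta_N\to\alpha\in[0,\infty]$. Assume that $\|u^N_0-u_0\|_\infty\to0$ in probability, where $\scal{u_0,1}\ge0$, and let $\tau:=\inf\{t\ge0:\scal{w^\alpha_t,1}=0\}\in[0,\infty]$. Define
\[
u_t:=\begin{cases}w^\alpha_t&\text{if }\alpha<\infty\text{ and }t\le\tau,\\ P_{t-\tau}w^\alpha_\tau&\text{if }\alpha<\infty\text{ and }t>\tau,\\ P_tw^\infty_\tau&\text{if }\alpha=\infty.\end{cases}
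\]
Then $\sup_{\delta\le t\le T}\|u^N_t-u_t\|_\infty\to0$ in probability for every $\delta>0$. If $\alpha<\infty$ or $\scal{u_0,1}=0$, one can take $\delta=0$.
\end{theorem}

The case $\alpha=1$ contains \cite[Theorem~2.4]{ghr25}, where the result is stated for the density $\frac12(1+\nabla u)$.

\subsection{Equilibrium Fluctuations}
For $\phi\in C^\infty(\T)$, the density fluctuation field is $\mathscr U^N_t(\phi):=\frac1{2\sqrt N}\sum_x\eta_x(h_t)\phi_x$. The contribution of the feedback to its drift is the nonlinear term
\[
\mathscr B^N_t(\phi):=\frac{\sqrt N}2\int_0^tb(Y(h_s))\sum_x(\nabla_N\phi)_x\,\kappa_x(h_s)\de s .
\]
Below, $\dot{\mathscr W}$ denotes space-time white noise.

\begin{theorem}[Equilibrium Fluctuations]\label{thm:eq}
Let $\{b_N\}_N$ be any sequence of confining feedbacks, and let $\mu_N=\mu$.
\begin{enumerate}[i)]
\item $\mathscr U^N$ converges in law in $D([0,T],\mathcal S'(\T))$ to the stationary solution of
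\begin{equation}\label{eq:OU}
\partial_t\mathscr U=\tfrac12\Delta\mathscr U+\tfrac12\nabla\dot{\mathscr W},\qquad\mathscr U_t(1)=0.
\end{equation}
\item There are absolute constants $C$ and $N_0$ such that, for all $N\ge N_0$ and $\phi\in C^\infty(\T)$,
\[
\E_\mu\Big[\sup_{t\le T}\mathscr B^N_t(\phi)^2\Big]\le\frac{C(T+T^2)}N\|\Delta\phi\|_\infty^2 .
\]
\item For the sign feedback with $\liminf\sqrt N\beta_N>0$, we have $\liminf N\,\E_\mu[\mathscr B^N_t(\phi)^2]>0$ for every $t>0$ and every non-constant $\phi$.
\end{enumerate}
\end{theorem}

\subsection{Non-Equilibrium Fluctuations}
Let $u_0\in C^\infty(\T)$ satisfy $\scal{u_0,1}=0$ and $\|\nabla u_0\|_\infty<1$. Define
\begin{equation}\label{eq:profile}
u_t:=P_tu_0,\quad m_t:=\nabla u_t,\quad\chi_t:=\tfrac12(1-m_t^2),\quad\psi_t:=\prod_x\big(1+m_t(x/N)\eta_x\big).
\end{equation}
The associated local equilibrium measure is $\mu^{u_0}:=\psi_0\,\mu/\E_\mu[\psi_0]$, and the height fluctuation field is $\mathscr H^N_t(f):=\sqrt N\scal{u^N_t-u_t,f}_N$.

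\begin{theorem}[Non-Equilibrium Fluctuations]\label{thm:neq}
Consider the sign feedback with $N^{3/2}\beta_N\to\alpha\in[0,\infty]$. Assume that $H(\mu_N\|\mu^{u_0})=o(\sqrt N)$ and that $\mathscr H^N_0$ converges in law in $\mathcal S'(\T)$ to $\mathscr H_0$. If $\alpha=\infty$, assume also that $\mathscr H_0(1)=0$. Then $\mathscr H^N$ converges in law in $D([0,T],\mathcal S'(\T))$ to the unique solution, started at $\mathscr H_0$, of
\begin{align}
\partial_t\mathscr H&=\tfrac12\Delta\mathscr H+\sqrt{2\chi_t}\,\dot{\mathscr W}-\alpha\sgn(\mathscr H_t(1))\,\chi_t&&\text{if }\alpha<\infty,\label{eq:neq1}\\
\partial_t\mathscr H&=\tfrac12\Delta\mathscr H+\sqrt{2\chi_t}\,\dot{\mathscr W}-\frac{\chi_t}{\scal{\chi_t,1}}\scal{\sqrt{2\chi_t},\dot{\mathscr W}}&&\text{if }\alpha=\infty,\label{eq:neq2}
\end{align}
where $\dot{\mathscr W}$ is independent of $\mathscr H_0$.
\end{theorem}

The last term of \eqref{eq:neq2} is a mean-zero noise created by the switching of the bias. It disappears from the equation for $\nabla\mathscr H$ exactly when $\chi_t$ is constant in space, that is, when $u_0=0$.

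\begin{remark}
For $\beta_N=\tanh(N^{-\gamma})$ one can take $\mu_N=\mu^{u_0}(\,\cdot\mid Y=y_N)$, where $y_N\in\{0,1\}$ has the parity of $n$. By \eqref{eq:varpi} and Lemma~\ref{lem:fourier}, the entropy is $O(\log N)$. The same lemma reduces the convergence of $\mathscr H_0^N$ to the central limit theorem for independent Bernoulli variables conditioned on their sum \cite{haj64}.
\end{remark}

\section{Area-Preserving Flows}\label{sec:flows}
A \emph{flow} is a family $F=(F_x)_{x\in\T_N}$ of real functions on $\Omega_N$ with $F_x(h^x)=F_x(h)$. In particular, any deterministic sequence $(g_x)$ is a flow. We set
\[
W_F:=\sum_x\kappa_xF_x,\qquad\dv F:=2\sum_xc_x\sigma_xF_x=\sum_x\sigma_xF_x-bW_F,\qquad\Gamma(F):=\sum_xc_xF_x^2 .
\]
Note that $\Gamma(F)\le\sum_x\kappa_xF_x^2$. Flows may depend on time. Inside a time integral, all functions are evaluated at $(s,h_s)$.

\subsection{Dynkin's Martingales and Time Reversal}
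For a bounded flow $F$, let $J^F_t:=\frac1N\sum_{s\le t}\sum_x(h_s(x)-h_{s-}(x))F_x(s,h_s)$. Then
\[
M^F_t:=J^F_t-N\int_0^t\dv F\de s\quad\text{is a martingale with}\quad\scal{M^F}_t=4\int_0^t\Gamma(F)\de s .
\]
For $g\in C^\infty(\T)$ this reads
\begin{equation}\label{eq:dynkin}
\scal{u^N_t-u^N_0,g}_N=\int_0^t\dv g\de s+\frac{M^g_t}N,\qquad\dv g=\tfrac12\scal{u^N,\Delta_Ng}_N-bW_g ,
\end{equation}
and Doob's inequality gives $\E\sup_{t\le T}|M_t^g/N|^2\le C/N$.

\begin{lemma}\label{lem:reversal}
Let the feedback be confining.
\begin{enumerate}[i)]
\item If $F$ is a bounded flow not depending on time, then
\[
\E_\mu\sup_{t\le T}\Big|\int_0^t\dv F\de s\Big|^2\le36\,TN^{-2}\,\E_\mu\Gamma(F).
\]
\item Let $F,G^1,\dots,G^k$ be flows bounded by $L\le N/4$, and let $\Theta$ be a bounded function. For any initial law $\mu_N$ and any $t$,
\begin{multline*}
\E\Big[\Theta(h_t)+\max_i\int_0^t\Big\{2N\dv(F+G^i)-2\big(1+\tfrac{4L}N\big)\Gamma(F+G^i)-4\Gamma(G^i)\Big\}\de s\Big]\\
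\le H(\mu_N\|\mu)+2\log k+\log\E_\mu e^\Theta .
\end{multline*}
\end{enumerate}
\end{lemma}

\begin{proof}
In equilibrium the time-reversed process has the same law as the original one. Since $F_x(h^x)=F_x(h)$, reversing time (in the flow as well) changes the sign of the increments of $J^F$.

i) Let $\hat M^F$ be the martingale of the process reversed from time $T$. Adding the forward and backward decompositions gives $2N\int_0^t\dv F\de s=-M^F_t-(\hat M^F_T-\hat M^F_{T-t})$. The claim follows from Doob's inequality.

ii) For a flow $G$ with $\|G\|_\infty\le N/2$, let $I^G:=N^2\int_0^t\sum_xc_x(e^{-2\sigma_xG_x/N}-1)\de s$. Since $e^{-a}-1\le-a+\frac12a^2(1+|a|)$ for $|a|\le1$,
\begin{equation}\label{eq:I}
I^G\le\int_0^t\big\{-N\dv G+2(1+2\|G\|_\infty/N)\Gamma(G)\big\}\de s .
\end{equation}
The exponential martingale $\exp(-J^G_t-I^G)$ has mean one from every starting point. By Jensen's inequality,
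\[
\E\max_i(-J^{G^i}_t-I^{G^i})\le\log k.
\]
By time reversal, $\E_\mu[\exp(J^G_t-I^G)\mid h_t]=1$. The entropy inequality on path space therefore gives
\[
\E\big[\Theta(h_t)+\max_i(J_t^{F+G^i}-I^{F+G^i})\big]\le H(\mu_N\|\mu)+\log k+\log\E_\mu e^\Theta .
\]
Add the last two displays, so that the terms $J^{G^i}_t$ cancel. Then use \eqref{eq:I} and $\E J^F_t=N\,\E\int_0^t\dv F\de s$.
\end{proof}

Taking $F=0$ and $\Theta=0$, we obtain
\begin{equation}\label{eq:crude}
\E\max_{i\le k}\int_0^T\big\{N\dv G^i-4\Gamma(G^i)\big\}\de s\le H(\mu_N\|\mu)+\log k .
\end{equation}
Since $|\dv G|\le2N\|G\|_\infty$, the endpoints of an integral $\int\dv G\de s$ can be rounded to multiples of $TN^{-2}$ at a cost $O(\|G\|_\infty/N)$. We call these multiples \emph{grid times}.

\subsection{Construction of the Flows}
If $W_F=0$, then $\dv F$ does not involve the feedback. The next lemma produces flows with this property and with an approximately prescribed divergence. We write $x\nsim z$ if $x$ and $z$ are at distance at least $3$ in $\T_N$. A flow $g$ is \emph{of type $(L_1,L_2)$} if
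\[
|g_{x+1}-g_x|\le L_1/N\ \text{ for all }x,\qquad|D_zg_x|\le L_2\ \text{ whenever }x\nsim z .
\]

\begin{lemma}[Pairing Lemma]\label{lem:main}
Let $g$ be a flow of type $(L_1,L_2)$, and let $\theta(r)=(r+k)^{-p}$ with $p\in\{1,2\}$ and $0\le k\le N$. There is a flow $F$ with $W_F=0$ such that, everywhere on $\Omega_N$,
\begin{align}
\Big|\dv F-K\theta(K)\sum_x\sigma_xg_x\Big|&\le C_0K\theta(K)\Big(\frac{L_1}{K+k}+L_2K\Big),\label{eq:main1}\\
\big|F_x-\theta(K)(Kg_x-W_g)\big|&\le C_0K\theta(K)\Big(\frac{L_1}{K+k}+L_2\Big),\label{eq:main2}
\end{align}
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $d_x:=\frac12D_xK=\frac12\sigma_x(\eta_{x+2}-\eta_{x-1})\in\{-1,0,1\}$. Suppose that $x\nsim z$. The flips at $x$ and $z$ commute. The flip at $x$ changes the sign of $d_x$ and does not affect $\kappa_z$ or $d_z$. Hence
\[
K_{xz}:=K+d_x+d_z=\tfrac12\big(K(h)+K((h^x)^z)\big)\ge K/2
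\]
is invariant under both flips. So is $g_x+\frac12D_zg_x=\frac12(g_x(h)+g_x(h^z))$. It follows that
\[
F_x:=\sum_{z:\,z\nsim x}\kappa_z\big(g_x+\tfrac12D_zg_x-g_z-\tfrac12D_xg_z\big)\,\theta(K_{xz})
\]
is a flow. The double sum $W_F=\sum_x\kappa_xF_x$ vanishes because its summand is antisymmetric in $(x,z)$. Thus $\dv F=\sum_x\sigma_xF_x$.

Write $\theta,\theta'$ for $\theta(K),\theta'(K)$. We have $|\theta'|\le2\theta/(K+k)$ and
\[
\theta(K_{xz})=\theta+(d_x+d_z)\theta'+O\big(\theta/(K+k)^2\big).
\]
Moreover, $|g_x-g_z|\le L_1$ for all $z$, and $|g_x-g_z|\le2L_1/N\le4L_1/(K+k)$ for the five sites $z$ omitted from $F_x$. Restoring these sites and dropping the terms $D_zg_x$ and $D_xg_z$ gives
\begin{equation}\label{eq:expand}
F_x=\sum_z\kappa_z(g_x-g_z)\big\{\theta+(d_x+d_z)\theta'\big\}+O\Big(\frac{L_1\theta}{K+k}+L_2K\theta\Big).
\end{equation}
This implies \eqref{eq:main2}.

For \eqref{eq:main1} we need a cancellation. Let $j_x\in\{-1,1\}$ be the majority value among $\eta_{x-1},\eta_x,\eta_{x+1}$. If $\eta_x=\eta_{x+1}$, then $j_x=j_{x+1}$. Otherwise $j_x=\eta_{x-1}$ and $j_{x+1}=\eta_{x+2}$. Therefore
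\[
\sigma_xd_x=\tfrac12\kappa_x(\eta_{x+2}-\eta_{x-1})=\tfrac12(j_{x+1}-j_x),
\]
so $\sigma_xd_x$ is a discrete gradient, just like $\sigma_x$. Summation by parts yields
\[
\sum_x\sigma_x=\sum_x\sigma_xd_x=0,\qquad\Big|\sum_x\sigma_xg_x\Big|\le L_1,\qquad\Big|\sum_x\sigma_xd_xg_x\Big|\le L_1 .
\]
Now multiply \eqref{eq:expand} by $\sigma_x$ and sum over $x$. The error is multiplied by at most $K$, and all terms containing $g_z$ vanish. What remains is
\[
K\theta\sum_x\sigma_xg_x+\theta'\Big(\sum_z\kappa_zd_z\Big)\sum_x\sigma_xg_x+K\theta'\sum_x\sigma_xd_xg_x .
\]
Each of the last two terms is at most $KL_1|\theta'|$ in absolute value, which proves \eqref{eq:main1}.
\end{proof}

We denote by $\Pi g$ the flow obtained with $\theta(r)=1/r$. It satisfies
\begin{equation}\label{eq:Pi}
\dv\Pi g=\sum_x\sigma_xg_x+O\Big(\frac{L_1}K+L_2K\Big),\qquad(\Pi g)_x=g_x-\frac{W_g}K+O\Big(\frac{L_1}K+L_2\Big).
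\end{equation}
If $g$ is deterministic, so that $L_2=0$, and $\Phi\in\R$, then the flow $G^{g,\Phi}:=\Pi g-g+\Phi$ satisfies
\begin{equation}\label{eq:G}
\dv G^{g,\Phi}=b\,(W_g-\Phi K)+O\Big(\frac{L_1}K\Big),\qquad G_x^{g,\Phi}=-\frac{W_g-\Phi K}K+O\Big(\frac{L_1}K\Big).
\end{equation}
This is our representation of the nonlinear term. The next estimate controls its error.

\begin{corollary}[Hardy-Type Inequality]\label{cor:hardy}
For any confining feedback and any initial law,
\[
\E\int_0^T\frac{\de s}K\le C\Big(\frac TN+\frac{H(\mu_N\|\mu)}{N^2}\Big).
\]
\end{corollary}

\begin{proof}
The flow $g_x=-(h(x-1)+h(x+1))/(2N)$ is of type $(1,0)$, and
\[
\sum_x\sigma_xg_x=\frac1{2N}\sum_x\eta_x\eta_{x+1}=\frac12-\frac KN .
\]
Lemma~\ref{lem:main} with $p=2$ and $k=4C_0$ gives a flow $F$ with
\[
\dv F\ge K\theta(K)\Big(\frac14-\frac KN\Big)\ge\frac cK-\frac1N,\qquad|F_x|\le\frac CK,\qquad\Gamma(F)\le\frac CK .
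\]
Apply \eqref{eq:crude} to the single flow $\eps NF$, where $\eps$ is a small absolute constant.
\end{proof}

\section{Hydrodynamic Limit}\label{sec:hydro}
In this section $b=\beta\sgn$. The main step is to show that the feedback has no macroscopic effect once the area has vanished. The difficulty is that $bW_g$ can be of order $N\beta$, so its time integral is not even bounded a priori.

\begin{proposition}\label{prop:heat}
Let $\beta_N\in(0,1]$ be arbitrary, and let the initial states be deterministic with $|Y(h_0)|\le1$. For every $g\in C^\infty(\T)$, $\sup_{t\le T}|\int_0^tbW_g\de s|\to0$ in probability.
\end{proposition}

This is trivial if $\beta_N\le N^{-2}$. Until the end of its proof we therefore assume its hypotheses and that $\beta_N\ge N^{-2}$. By \eqref{eq:varpi}, $\mu(h_0)\ge2^{-N-1}N^{-2}$. Together with Corollary~\ref{cor:hardy}, this gives
\begin{equation}\label{eq:apriori}
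H(\mu_N\|\mu)\le CN,\qquad\E\int_0^T\frac{\de s}K\le\frac CN .
\end{equation}

\subsection{The Integral Process}
Write $Y_t=Y(h_t)$. Taking $g=1$ in \eqref{eq:dynkin} gives
\begin{equation}\label{eq:Y}
Y_t=Y_0-N^2\int_0^tbK\de s+NM^1_t .
\end{equation}
Given $t$ with $Y_t\neq0$, let $r$ be the smallest time such that $\sgn Y$ is constant on $[r,t]$; if $Y_t=0$, let $r=t$. Then $r=0$ or $|Y_r|\le2$. Hence, for any initial state,
\begin{equation}\label{eq:excursion}
|Y_t|\le|Y_0|+2+\sup_{r\le t}\Big\{N|M^1_t-M^1_r|-N^2\beta\int_r^tK\de s\Big\}.
\end{equation}
When $|Y_0|\le1$, inserting this into \eqref{eq:Y} yields
\begin{equation}\label{eq:bK}
\E\sup_{t\le T}\Big|\int_0^tbK\de s\Big|\le CN^{-1/2}.
\end{equation}

\subsection{Tightness}
\begin{lemma}\label{lem:tight}
We have $\lim_{\delta\to0}\limsup_N\E\sup_{|t-r|\le\delta}\|u^N_t-u^N_r\|_\infty=0$, where $r,t\in[0,T]$.
\end{lemma}

\begin{proof}
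Apply \eqref{eq:crude} to the $O(N^4)$ flows $\pm\delta^{-1/2}g\mathbf 1_{[r,t]}(s)$, where $r<t$ are grid times with $t-r\le2\delta$. Each satisfies $\int_0^T\Gamma\de s\le CN$. By \eqref{eq:dynkin} and \eqref{eq:apriori},
\[
\limsup_N\E\sup_{|t-r|\le\delta}|\scal{u^N_t-u^N_r,g}_N|\le C\sqrt\delta .
\]
Since $u^N_t-u^N_r$ is $2$-Lipschitz, finitely many test functions $g$ control its supremum norm up to any prescribed error.
\end{proof}

\subsection{Replacement Lemma}
Fix $g\in C^\infty(\T)$ and let
\[
Q_\ell:=\frac1{N\ell}\sum_x\sum_{j=1}^\ell g_x\eta_x\eta_{x+j}=\frac1N\sum_xg_x\eta_x\frac{h(x+\ell)-h(x)}\ell ,
\]
so that $W_g/N=\frac12\scal{g,1}_N-\frac12Q_1$. We shall use the identity, valid for any sequence $a$,
\begin{equation}\label{eq:triangle}
\frac1\ell\sum_{j=1}^\ell a_{x+j}-a_{x+1}=\sum_{i=1}^\ell\Big(1-\frac i\ell\Big)(a_{x+i+1}-a_{x+i}).
\end{equation}

\begin{lemma}[Replacement Lemma]\label{lem:replace}
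For $0<\eps\le\frac12$ and $\ell=\lfloor\eps N\rfloor$,
\[
\limsup_N\E\int_0^T(Q_\ell-Q_1)^2\de s\le C\eps .
\]
\end{lemma}

\begin{proof}
Let $R=Q_\ell-Q_1$, so that $|R|\le C$ and $|D_xR|\le C/N$. By \eqref{eq:triangle},
\[
R=\sum_z\sigma_z\varphi_z,\qquad\varphi_z:=\frac2N\sum_{i=1}^\ell\Big(1-\frac i\ell\Big)g_{z-i}\eta_{z-i}.
\]
As $\varphi_z$ does not involve $\eta_z$ or $\eta_{z+1}$, the family $\varphi$ is a flow, and $|\varphi_z|\le C\eps$. It is of type $(C,C/(N\ell))$: indeed $|\varphi_{z+1}-\varphi_z|\le C/N$, and for $x\nsim z$ the coefficients of $\eta_x$ and $\eta_{x+1}$ in $\varphi_z$ differ by $O(1/(N\ell))$.

For large $N$, the flow $f_z:=\varphi_z(R+\frac12D_zR)$ is therefore bounded by $C\eps$ and of type $(C,C\eps/N)$. Also, $\sum_z\sigma_zf_z=R^2+O(\eps)$. By \eqref{eq:Pi},
\[
R^2=\dv\Pi f+O(\eps+1/K),\qquad\Gamma(\Pi f)\le C(\eps^2N+1).
\]
Apply \eqref{eq:crude} to $\eps^{-1}\Pi f$ and use \eqref{eq:apriori}.
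\end{proof}

\subsection{Characterisation of the Limit Point}
\begin{proof}[Proof of Proposition~\ref{prop:heat}]
Divide $[0,T]$ into $k$ equal intervals. Let $\overline W_g$ and $\overline K$ be the step functions obtained by averaging $W_g$ and $K=W_1$ over each interval. Summation by parts gives $|Q_\ell(h)-Q_\ell(h')|\le C\|h-h'\|_\infty/\ell$. So Lemmas~\ref{lem:tight} and~\ref{lem:replace}, applied to $g$ and to $1$, imply
\begin{equation}\label{eq:step}
\lim_{k\to\infty}\limsup_N\frac1N\,\E\int_0^T\big(|W_g-\overline W_g|+|K-\overline K|\big)\de s=0 .
\end{equation}

Let $\mathcal F_k$ be the finite set of step functions on this partition with values in $k^{-1}\Z$ and bounded by $\|g\|_\infty+1$. Since $|W_g|\le\|g\|_\infty K$, we can choose a random $\Phi^*\in\mathcal F_k$ within $1/k$ of $\overline W_g/\overline K$. Then
\[
|W_g-\Phi^*K|\le|W_g-\overline W_g|+C|K-\overline K|+N/k .
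\]
For $\Phi\in\mathcal F_k$, \eqref{eq:G} gives $\Gamma(G^{g,\Phi})\le C(|W_g-\Phi K|+1)$. Fix $L>0$ and apply \eqref{eq:crude} to the flows $\pm LG^{g,\Phi_s}\mathbf 1_{[0,t]}(s)$, with $\Phi\in\mathcal F_k$ and $t$ a grid time. The maximum there includes the choice $\Phi=\Phi^*$, which need not be adapted. Using \eqref{eq:G} and \eqref{eq:apriori}, we get
\[
\E\sup_{t\le T}\Big|\int_0^tb\,(W_g-\Phi^*K)\de s\Big|\le\frac CL+\frac{CL}N\,\E\int_0^T|W_g-\Phi^*K|\de s+o(1).
\]
By \eqref{eq:bK}, $\E\sup_t|\int_0^t\Phi^*bK\de s|\le CkN^{-1/2}$. Let $N\to\infty$, then $k\to\infty$ using \eqref{eq:step}, and finally $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hydro}]
By conditioning we may assume that the initial states are deterministic. Let $\tau_N:=\inf\{t:|Y_t|\le1\}$, which is almost surely finite. Proposition~\ref{prop:heat} holds along every sequence of initial states with $|Y|\le1$, hence uniformly over such states. Apply it after $\tau_N$ by the strong Markov property, and use \eqref{eq:dynkin} with the Fourier modes, which are eigenfunctions of $\Delta_N$. Since the profiles are $1$-Lipschitz, we obtain
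\begin{equation}\label{eq:after}
\sup_{t\le T}\|u^N_{\tau_N+t}-P_tu^N_{\tau_N}\|_\infty\to0\quad\text{in probability.}
\end{equation}

Suppose that $\scal{u_0,1}=0$. Since $b$ is constant before $\tau_N$, \eqref{eq:Y} shows that, uniformly in $t\le\tau_N\wedge T$,
\[
\Big|\int_0^tbW_g\de s\Big|\le\|g\|_\infty\Big|\int_0^tbK\de s\Big|\le\|g\|_\infty\Big(\frac{|Y_0|}{N^2}+\frac{|M^1_t|}N\Big)\to0 .
\]
Hence \eqref{eq:after} also holds with $\tau_N$ replaced by $0$, as claimed.

Suppose that $\scal{u_0,1}>0$. Up to $\tau_N$ the process coincides with the one with constant bias $b\equiv\beta$, so Proposition~\ref{prop:const} applies. If $\alpha<\infty$, it gives $\tau_N\to\tau$ and the convergence on $[0,\tau_N\wedge T]$. If $\alpha=\infty$, it gives $N\beta\tau_N\to\tau<\infty$ and $u^N_{\tau_N}\to w^\infty_\tau$; in particular $\tau_N\to0$. In both cases \eqref{eq:after} completes the proof.
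\end{proof}

\section{Equilibrium Fluctuations}\label{sec:eq}
Fix $\phi\in C^\infty(\T)$ and let $g=\nabla_N\phi$. Then $\sum_xg_x=0$, and $g$ is a deterministic flow of type $(L_1,0)$ with $L_1=\|\Delta\phi\|_\infty\ge\|g\|_\infty$. Since $\mathscr U^N_t(\phi)=-\frac12\sqrt N\scal{u^N_t,g}_N$, equation \eqref{eq:dynkin} becomes
\begin{equation}\label{eq:U}
\mathscr U^N_t(\phi)=\mathscr U^N_0(\phi)+\frac12\int_0^t\mathscr U^N_s(\Delta_N\phi)\de s-\frac{M^g_t}{2\sqrt N}+\mathscr B^N_t(\phi),
\end{equation}
with $\mathscr B^N_t(\phi)=\frac12\sqrt N\int_0^tbW_g\de s$.

\subsection{The Nonlinear Term}
\begin{proof}[Proof of Theorem~\ref{thm:eq} ii)]
By Corollary~\ref{cor:static}, $\E_\mu W_g^2\le CNL_1^2$ and $\mu(K<N/4)\le e^{-cN}$. Since $|W_g|\le L_1K$, it follows that $\E_\mu[W_g^2/K]\le CL_1^2$ and $\E_\mu K^{-2}\le CN^{-2}$. By \eqref{eq:G}, the flow $G=G^{g,0}$ thus satisfies
\[
\E_\mu\Gamma(G)\le CL_1^2,\qquad\E_\mu(bW_g-\dv G)^2\le CL_1^2N^{-2}.
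\]
Apply Lemma~\ref{lem:reversal} i) to $\dv G$ and the Cauchy--Schwarz inequality to the remainder. This gives $\E_\mu\sup_{t\le T}|\int_0^tbW_g\de s|^2\le C(T+T^2)L_1^2N^{-2}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eq} iii)]
Let $V=bW_g$ and $f=YW_g$. For $\lambda\ge0$ we have $2\int_0^t(t-s)e^{-\lambda s}\de s\ge t^2/(1+\lambda t)$. The spectral theorem and the Cauchy--Schwarz inequality therefore give
\[
\E_\mu\Big(\int_0^tV\de s\Big)^2\ge t^2\,\E_\mu\big[V(1-tN^2\mathcal L)^{-1}V\big]\ge\frac{t^2\,(\E_\mu[Vf])^2}{\E_\mu f^2+\frac12tN^2\,\E_\mu\sum_xc_x(D_xf)^2}.
\]
By Corollary~\ref{cor:static} and \eqref{eq:varpi},
\[
cN\le\E_\mu[W_g^2\mid Y]\le CN,\qquad\E_\mu|Y|\ge c/\beta,\qquad\E_\mu Y^2\le C/\beta^2\le CN .
\]
Hence $\E_\mu[Vf]=\beta\,\E_\mu[|Y|W_g^2]\ge cN$ and $\E_\mu f^2\le CN^2$. Also $|D_xf|\le C(|W_g|+|Y|+1)$, so $\E_\mu\sum_xc_x(D_xf)^2\le CN^2$. For large $N$ the right-hand side above is thus at least $ctN^{-2}$.
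\end{proof}

\subsection{Characterisation of the Limit Point}
We use two standard facts, here and in Section~\ref{sec:neq}. The first is the martingale central limit theorem \cite[Section~VIII.3]{js03}. If the jumps of a sequence of vector-valued martingales tend to zero uniformly, and their brackets converge in probability to a continuous deterministic function, then they converge in law to the continuous Gaussian martingale with that bracket. By L\'evy's characterisation, the limit is independent of any joint limit of the initial data. The second fact is the following.

\begin{lemma}\label{lem:linear}
Let $\mathscr X^N,\mathscr R^N$ be $\mathcal S'(\T)$-valued c\`adl\`ag processes with
\[
\mathscr X^N_t(f)=\mathscr X^N_0(f)+\frac12\int_0^t\mathscr X^N_s(\Delta_Nf)\de s+\mathscr R^N_t(f).
\]
Suppose that $(\mathscr X^N_0,\mathscr R^N)$, tested against any finitely many smooth functions, converges in law to $(\mathscr X_0,\mathscr R)$, with $\mathscr R$ continuous. Then $\mathscr X^N$ converges in law in $D([0,T],\mathcal S'(\T))$ to the unique solution of $\mathscr X_t=\mathscr X_0+\frac12\int_0^t\Delta\mathscr X_s\de s+\mathscr R_t$.
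\end{lemma}

\begin{proof}
For $e_k(v)=e^{2\pi ikv}$ and $\lambda=2N^2\sin^2(\pi k/N)$,
\[
\mathscr X^N_t(e_k)=e^{-\lambda t}\mathscr X^N_0(e_k)+\mathscr R^N_t(e_k)-\lambda\int_0^te^{-\lambda(t-s)}\mathscr R^N_s(e_k)\de s .
\]
So finitely many modes converge jointly, and $\sup_t|\mathscr X_t^N(e_k)|\le|\mathscr X^N_0(e_k)|+2\sup_t|\mathscr R^N_t(e_k)|$. By Mitoma's theorem \cite{mit83}, tightness against each test function implies tightness in $D([0,T],\mathcal S'(\T))$. Hence, with arbitrarily high probability, the last bound is at most a fixed polynomial in $|k|$, uniformly in $N$. The convergence therefore extends to smooth test functions, and Mitoma's theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eq} i)]
The martingale in \eqref{eq:U} has jumps $O(N^{-3/2})$ and bracket $N^{-1}\int_0^t\Gamma(g)\de s$. Summation by parts gives
\begin{equation}\label{eq:Gamma}
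\Gamma(g)=\frac12W_{g^2}-\frac b2\sum_x\sigma_xg_x^2=\frac12W_{g^2}+O(1).
\end{equation}
By Corollary~\ref{cor:static}, the bracket converges in $L^2$ to $\frac t4\|\nabla\phi\|^2_{L^2}$; mixed brackets follow by polarisation. By the same corollary, $\mathscr U^N_0$ converges to the centred Gaussian field with variance $\frac14(\|\phi\|_{L^2}^2-\scal{\phi,1}^2)$, which is the invariant law of \eqref{eq:OU}. Finally, $\mathscr B^N(\phi)\to0$ uniformly by ii), so Lemma~\ref{lem:linear} applies.
\end{proof}

\section{Non-Equilibrium Fluctuations}\label{sec:neq}
Recall \eqref{eq:profile}. Let $\nu_t$ be the product measure on $\{-1,1\}^{\T_N}$ with means $m_t(x/N)$. Its density with respect to the uniform measure is $\psi_t$. Let $\bar\eta_x$ and $\bar\kappa_x$ be $\eta_x$ and $\kappa_x$ centred under $\nu_t$, and note that $\E_{\nu_t}\kappa_x=\chi_t(x/N)+O(1/N)$. Set
\[
X=X_t:=\max_I\Big(\Big|\sum_{x\in I}\bar\eta_x\Big|+\Big|\sum_{x\in I}\bar\kappa_x\Big|\Big),\qquad\Phi_t(f):=\frac{\scal{f,\chi_t}}{\scal{1,\chi_t}},
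\]
where $I$ runs over the arcs of $\T_N$. For smooth $f$, summation by parts gives
\begin{equation}\label{eq:WX}
W_f=N\scal{f,\chi_t}+O(X+1).
\end{equation}

\subsection{Relative Entropy and the Nonlinear Term}
\begin{proposition}\label{prop:entropy}
For any confining feedback and any $f\in C^\infty(\T)$,
\[
\sup_{t\le T}\frac{\E[X_t(h_t)^2]}N+N\,\E\sup_{t\le T}\Big|\int_0^tb\,\big(W_f-\Phi_s(f)K\big)\de s\Big|\le C\big(H(\mu_N\|\mu^{u_0})+\log N\big).
\]
\end{proposition}

\begin{proof}
Write $H_N=H(\mu_N\|\mu^{u_0})$. By Corollary~\ref{cor:static}, $\E_\mu\psi_0\ge N^{-2}$. Using Corollary~\ref{cor:hardy} as well, we get
\begin{equation}\label{eq:H0}
H(\mu_N\|\mu)\le H_N+\E\log\psi_0(h_0)+2\log N,\qquad\E\int_0^T\frac NK\de s\le C\Big(1+\frac{H_N}N\Big).
\end{equation}
We drop time subscripts and use primes for space derivatives. Let $\lambda=\operatorname{artanh}m$ and $g=\nabla_N\lambda$. Since $\partial_tm=\frac12m''$,
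\begin{equation}\label{eq:lambda}
\partial_t\lambda=\tfrac12\lambda''-m(\lambda')^2,\qquad\chi\lambda'=\tfrac12m' .
\end{equation}
In particular $\scal{\lambda',\chi}=0$, so $W_g=O(X+1)$. Define
\[
\varphi_z:=\frac1N\sum_{i=1}^n\Big(1-\frac in\Big)g_{z-i}^2\bar\eta_{z-i},\qquad\tilde\varphi_z:=\frac1N\sum_{i=1}^ng_{z-i}^2\bar\eta_{z-i},\qquad\zeta_z:=\tilde\varphi_z\bar\eta_z-g_z\varphi_z\bar\kappa_z .
\]
Both $\varphi_z$ and $\tilde\varphi_z$ are $O(X/N)$. As in Lemma~\ref{lem:replace}, $\varphi$ is a flow of type $(C,CN^{-2})$.

\smallskip\noindent\emph{Step 1: an identity.} We claim that
\begin{equation}\label{eq:V}
V:=\sum_x\big\{\bar\eta_x\partial_t\lambda_x+(N\sigma_x-\kappa_xg_x)(g_x+\varphi_x)\big\}=\sum_z\zeta_z+O(1).
\end{equation}
Consider first the terms without $\varphi$. We have $N\sum_x\sigma_xg_x=-\frac12\sum_x\eta_x\lambda''_x+O(1)$. Substituting $\eta=m+\bar\eta$, these terms equal, up to $O(1)$,
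\[
-\frac N2\int_\T\big(m\lambda''+(1-m^2)(\lambda')^2\big)+\sum_x\bar\eta_x\big(\partial_t\lambda-\tfrac12\lambda''+m(\lambda')^2\big)_x+\frac12\sum_xg_x^2\bar\eta_x\bar\eta_{x+1}.
\]
By \eqref{eq:lambda}, the integrand is $(m\lambda')'$ and the linear term vanishes, so only the last sum remains. Again by \eqref{eq:lambda},
\[
N\sigma_z-\kappa_zg_z=\tfrac N2(\bar\eta_{z+1}-\bar\eta_z)-\bar\kappa_zg_z+O(1/N).
\]
Finally, \eqref{eq:triangle} gives $\frac N2\sum_z\varphi_z(\bar\eta_{z+1}-\bar\eta_z)=\sum_z\tilde\varphi_z\bar\eta_z-\frac12\sum_xg_x^2\bar\eta_x\bar\eta_{x+1}$. This proves \eqref{eq:V}.

\smallskip\noindent\emph{Step 2: concentration.} Hoeffding's inequality and a union bound over arcs give $\E_{\nu_t}e^{cX^2/N}\le CN^2$; for $\bar\kappa$, treat even and odd sites separately.

Split $\T_N$ into four arcs of nearly equal length, and split each arc by parity. The variables $\varphi_z,\tilde\varphi_z$ depend only on $\eta_{z-n},\dots,\eta_{z-1}$. Hence, within each of the eight classes, the $\zeta_z$ are martingale differences under $\nu_t$, bounded by the predictable quantities $C(|\varphi_z|+|\tilde\varphi_z|)$. Since $\sum_z(\varphi_z^2+\tilde\varphi_z^2)\le CX^2/N$, Hoeffding's lemma and H\"older's inequality give $\E_{\nu_t}\exp(-\frac18\sum_z\zeta_z-C_1X^2/N)\le1$ for some $C_1$. Therefore
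\[
\Psi_t:=\max\Big\{\frac{cX^2}N,\ -\frac18\sum_z\zeta_z-\frac{C_1X^2}N\Big\}
\]
satisfies
\begin{equation}\label{eq:Psi}
X^2/N\le C\Psi_t,\qquad-V\le C(\Psi_t+1),\qquad\E_\mu[\psi_te^{\Psi_t}]\le N^2\,\E_{\nu_t}e^{\Psi_t}\le CN^4 ,
\end{equation}
where the last bound uses Corollary~\ref{cor:static}.

\smallskip\noindent\emph{Step 3: the flows.} Let $F:=\frac12(g+\Pi(g+\varphi))$. Let $G^i$ run over the flows $\pm G^{f,\Phi_s(f)}\mathbf 1_{[0,r]}(s)$, with $r$ a grid time. All these flows are bounded by a constant. Put $\Xi:=X^2/N+N/K\ge1$. By \eqref{eq:Pi},
\begin{equation}\label{eq:divF}
2N\dv F=N\dv g+N\sum_x\sigma_x(g_x+\varphi_x)+O(\Xi).
\end{equation}
By \eqref{eq:WX}, both $W_{g+\varphi}$ and $W_f-\Phi_s(f)K$ are $O(X+1)$, and they are also $O(K)$. Moreover, \eqref{eq:WX} with $f=1$ shows that $K\ge cN$ or $X\ge cN$. In either case, the ratios of these two quantities to $K$ are $O((X+1)/N)$. Hence \eqref{eq:Pi} and \eqref{eq:G} give $\Gamma(G^i)=O(\Xi)$ and
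\[
F_x+G^i_x=g_x+\tfrac12\varphi_x+\rho_i+O(1/K),
\]
where $\rho_i=O((X+1)/N)$ does not depend on $x$. The sequence $(g_x+\frac12\varphi_x+\rho_i)^2$ has increments $O(1/N)$, so its sum against $\sigma_x$ is $O(1)$. Since $\rho_iW_g=O(\Xi)$, we find
\begin{equation}\label{eq:GammaF}
2\Gamma(F+G^i)=\sum_x\kappa_x\big(g_x+\tfrac12\varphi_x+\rho_i\big)^2+O(1)=\sum_x\kappa_xg_x(g_x+\varphi_x)+O(\Xi).
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.} We have $\log\psi_t=-\frac1N\sum_xg_xh(x)-\sum_x\log\cosh\lambda_x$, so Dynkin's formula gives
\[
\E\log\psi_t(h_t)=\E\log\psi_0(h_0)+\E\int_0^t\Big(\sum_x\bar\eta_x\partial_s\lambda_x-N\dv g\Big)\de s .
\]
Apply Lemma~\ref{lem:reversal} ii) with $\Theta=\log\psi_t+\Psi_t$, and insert this identity, \eqref{eq:H0}, \eqref{eq:Psi}, \eqref{eq:divF} and \eqref{eq:GammaF}. The terms $N\dv g$ and $\E\log\psi_0(h_0)$ cancel, and the factor $1+4L/N$ costs $O(1)$. We are left with
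\[
\E\Psi_t(h_t)+2N\,\E\max_i\int_0^t\dv G^i\de s\le H_N+C\log N+\E\int_0^t(C\Xi-V)\de s .
\]
By \eqref{eq:H0} and \eqref{eq:Psi}, the right-hand side is at most $C(H_N+\log N)+C\int_0^t\E\Psi_s(h_s)\de s$. Both terms on the left are non-negative, so Gronwall's lemma bounds each by $C(H_N+\log N)$. The proposition follows from \eqref{eq:Psi}, \eqref{eq:G} and \eqref{eq:H0}.
\end{proof}

\subsection{Characterisation of the Limit Point}
\begin{proof}[Proof of Theorem~\ref{thm:neq}]
Here $o(1)$ denotes a term tending to zero in probability, uniformly on $[0,T]$. Set $\mathscr M^N(f)=N^{-1/2}M^f$, $\mathscr Y^N=N^{-3/2}Y$ and $\Lambda^N_t=\sqrt N\int_0^tbK\de s$. By \eqref{eq:dynkin}, Proposition~\ref{prop:entropy} and the smoothness of $u$,
\begin{align*}
\mathscr H^N_t(f)&=\mathscr H^N_0(f)+\frac12\int_0^t\mathscr H^N_s(\Delta_Nf)\de s+\mathscr M^N_t(f)-\int_0^t\Phi_s(f)\de\Lambda^N_s+o(1),\\
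\mathscr Y^N_t&=\mathscr H^N_0(1)+\mathscr M^N_t(1)-\Lambda^N_t+o(1).
\end{align*}
By \eqref{eq:Gamma}, \eqref{eq:WX} and Proposition~\ref{prop:entropy}, $\scal{\mathscr M^N(f)}_t\to2\int_0^t\scal{f^2,\chi_s}\de s$. So $(\mathscr H^N_0,\mathscr M^N)$ converges to $(\mathscr H_0,\mathscr M)$, where $\partial_t\mathscr M=\sqrt{2\chi_t}\,\dot{\mathscr W}$. After an integration by parts, $\int_0^t\Phi_s(f)\de\Lambda_s^N$ is a continuous function of $\Lambda^N$ in the supremum norm. By Lemma~\ref{lem:linear}, it only remains to identify the joint limit of $\Lambda^N$.

Let $\alpha=\infty$. The variables $\Upsilon_N:=\int_0^T(N/K)\de s$ are tight by \eqref{eq:H0}, and $\int_r^t(K/N)\de s\ge(t-r)^2/\Upsilon_N$ by the Cauchy--Schwarz inequality. By \eqref{eq:excursion},
\[
|\mathscr Y^N_t|\le o(1)+\sup_{r\le t}\big\{|\mathscr M^N_t(1)-\mathscr M^N_r(1)|-N^{3/2}\beta_N(t-r)^2/\Upsilon_N\big\}.
\]
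This is $o(1)$, because $\mathscr M^N(1)$ has a continuous limit and $N^{3/2}\beta_N\to\infty$. Thus $\Lambda^N=\mathscr M^N(1)+o(1)$, which gives \eqref{eq:neq2}.

Let $\alpha<\infty$. Then the $\Lambda^N$ are uniformly Lipschitz, and $\Lambda^N_t=\alpha\int_0^t\sgn(\mathscr Y^N_s)\scal{\chi_s,1}\de s+o(1)$. In any joint subsequential limit, $\mathscr M(1)$ is a martingale for the joint filtration, since the $\mathscr M^N(1)$ are bounded in $L^2$. So $\mathscr Y$ is a continuous semimartingale whose bracket has a positive density. By the occupation times formula it spends no time at $0$. Therefore
\[
\Lambda_t=\alpha\int_0^t\sgn(\mathscr Y_s)\scal{\chi_s,1}\de s,\qquad\mathscr Y_t=\mathscr H_0(1)+\mathscr M_t(1)-\Lambda_t .
\]
As $\sgn$ is non-decreasing, the distance between two solutions with the same data cannot increase. This determines $\Lambda$ and gives \eqref{eq:neq1}.
\end{proof}

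\appendix
\section{Hydrodynamics with a Constant Bias}\label{app:const}
The results of this appendix concern the ordinary asymmetric exclusion process. The arguments are those of G\"artner \cite{gar88} and Rezakhanlou \cite{rez91,rez01}. We include them because we need arbitrary sequences $\beta_N$ and arbitrary initial states on the torus.

\begin{proposition}\label{prop:const}
Let $b\equiv\beta_N\in(0,1]$ with $N\beta_N\to\alpha\in[0,\infty]$, and let $u^N_0\to u_0$ uniformly. Then, in probability and locally uniformly, $u^N_t\to w^\alpha_t$ if $\alpha<\infty$, and $u^N_{t/(N\beta_N)}\to w^\infty_t$ if $\alpha=\infty$. For $\alpha>0$, the area $\scal{w^\alpha_t,1}$ decreases strictly to $-\infty$.
\end{proposition}

\begin{proof}
\emph{The area.} For $\alpha>0$, the equations and the bound $|\nabla w^\alpha|\le1$ show that $w^\alpha_t$ is non-increasing in $t$. By the explicit formulas and the semigroup property, $\max w_t^\alpha$ decreases at least at a fixed positive rate. This proves the last claim.

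\smallskip\noindent\emph{The case $\alpha<\infty$.} The drift in \eqref{eq:dynkin} is bounded, so $u^N$ is tight with continuous limit points. For $\alpha=0$ these solve the heat equation. Otherwise let $\tanh a=\beta$ and $Z_x=e^{ah(x)}$. Checking the possible shapes of $h$ at $x$ gives
\[
\mathcal LZ_x=\frac{Z_{x+1}+Z_{x-1}}{2\cosh a}-Z_x .
\]
The martingale part of $\frac1N\sum_xZ_xg_x$ has bracket $O(1/N)$ as long as $\|u^N\|_\infty$ stays below a fixed level. Since $Na\to\alpha$, for any limit point $w$ the function $Z=e^{\alpha w}$ is a weak solution of $\partial_tZ=\frac12\Delta Z-\frac12\alpha^2Z$. Hence $w=w^\alpha$.

\smallskip\noindent\emph{The case $\alpha=\infty$.} Let $w^N_t=u^N_{t/(N\beta)}$ and measure time on this scale, so that the generator is $N\beta^{-1}\mathcal L$. By \eqref{eq:dynkin},
\begin{equation}\label{eq:euler}
\scal{w^N_t-w^N_s,g}_N=-\int_s^t\frac{W_g}N\de r+o(1).
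\end{equation}
The same holds for interfaces on $\Z$ and compactly supported $g$. Thus $w^N$ is tight, and any limit point $w$ is Lipschitz in space and time.

Fix $s\ge0$, $v,a\in\R$, $|p|\le1$ and $0<\delta<\frac1{10}$. We claim that, almost surely,
\begin{equation}\label{eq:compare}
w_s(v')<a+p(v'-v)\ \text{ for all }|v'-v|\le4\delta\quad\Longrightarrow\quad w_{s+\delta}(v)\le a-\tfrac\delta2(1-p^2),
\end{equation}
and that the same holds with both inequalities on $w$ reversed.

Realise the dynamics with two Poisson clocks per site, one for each direction of flip. From time $s$ on, run two interfaces $h',h''$ on $\Z$ with common clocks, which agree with those of $h$ on $I=\{x:|x/N-v|\le4\delta\}$. Start $h'$ with independent slopes of mean $p$, with the same parity as $h$, and with $h'(\lfloor Nv\rfloor)=Na+O(1)$. Start $h''$ from $\min(h,h')$, with $h$ extended periodically. Common clocks preserve the order, so $h''\le h'$ at all later times. The law of the slopes of $h'$ is invariant. By \eqref{eq:euler} and the law of large numbers, $h'_{s+\delta}(\lfloor Nv\rfloor)/N\to a-\frac\delta2(1-p^2)$.

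Condition on the event that $h\le h'$ on $I$ at time $s$, so that $h''=h$ there. Let $\iota_x$ be the indicator that the slopes of $h$ and $h''$ differ at $x$. Inside $I$, discrepancies are never created. Under $\mathcal L$, a discrepancy that is alone on a bond crosses it at rate $\frac12(1\pm\beta)$. So for weights $\vartheta_x\ge0$ supported inside $I$, the coupled generator satisfies
\[
\mathcal L\sum_x\vartheta_x\iota_x\le\frac12\sum_x\big\{(\vartheta_{x+1}-\vartheta_x)(\iota_x-\iota_{x+1})+\beta|\vartheta_{x+1}-\vartheta_x|(\iota_x+\iota_{x+1})\big\}.
\]
At time $s+r$, $r\le\delta$, take $\vartheta_x=\vartheta(|x/N-v|+r)$. Here $\vartheta$ is smooth and non-increasing, equal to $1$ up to $2\delta$ and to $0$ from $3\delta$ on. After multiplication by $N/\beta$, the first part of the sum is $O(1/\beta)$, and the second cancels the time derivative of the weights up to $O(1)$. Hence the expected number of discrepancies in $\{|x/N-v|\le\delta\}$ stays $O(1/\beta)=o(N)$. By \eqref{eq:euler}, $(h-h'')_{s+\delta}(\lfloor Nv\rfloor)/N\to0$ in probability. This proves \eqref{eq:compare}. For the reversed statement, use $\max(h,h')$.

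By continuity, almost surely both statements hold for all values of the parameters at once. Suppose that a smooth function $\phi$ touches $w$ from above at $(t,v)$, with $t>0$. Then $p=\nabla\phi(t,v)\in[-1,1]$, and \eqref{eq:compare} applies with $s=t-\delta$ and $a=\phi(t,v)-\delta\partial_t\phi(t,v)+C\delta^2$. Letting $\delta\to0$ gives $\partial_t\phi+\frac12(1-p^2)\le0$. Touching from below gives the opposite inequality. So $w$ is a Lipschitz viscosity solution. Such a solution is unique and given by the Hopf--Lax formula \cite[Chapter~10]{eva10}, that is, $w=w^\infty$.
\end{proof}

\section{Asymptotics of the Invariant Measure}\label{app:static}
Let $\mathcal A:=\{\eta\in\{-1,1\}^{\T_N}:\sum_x\eta_x=0\}$. Since $Y=Nh(0)-\sum_{x=1}^Nx\eta_x$, the map $h\mapsto\eta$ is a bijection from $\{Y=y\}$ onto
\[
\mathcal A_y:=\Big\{\eta\in\mathcal A:\sum_{x=1}^Nx\eta_x\equiv-y\pmod N\Big\},\qquad y\in n+2\Z .
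\]
Whatever the feedback, the law of $\eta$ under $\mu(\,\cdot\mid Y=y)$ is therefore uniform on $\mathcal A_y$.

\begin{lemma}\label{lem:fourier}
Let $\nu$ be a product measure on $\{-1,1\}^{\T_N}$ under which each $\eta_x$ has variance at least $\delta>0$. Let $\Psi=\exp(i\sum_xt_x\eta_x)\prod_{x\in S}\eta_x$, where $S\subset\T_N$ and $t_x\in[-\frac14,\frac14]$. For every $y\in n+2\Z$,
\[
\Big|\E_\nu[\Psi\mathbf 1_{\mathcal A_y}]-\frac1n\E_\nu[\Psi\mathbf 1_{\mathcal A}]\Big|\le e^{-\delta(N/8-|S|/2)} .
\]
\end{lemma}

\begin{proof}
With $\xi_x=\frac12(1+\eta_x)$ and the integer $r=\frac12(n(N+1)-y)$,
\[
\mathbf 1_{\mathcal A_y}=\frac1n\sum_{k=0}^{n-1}\int_0^1\exp\Big(2\pi ia\Big(\sum_x\xi_x-n\Big)+\frac{2\pi ik}n\Big(\sum_xx\xi_x-r\Big)\Big)\de a .
\]
The term $k=0$ is $\frac1n\mathbf 1_{\mathcal A}$. For $k\ne0$, multiply the integrand by $\Psi$ and take its expectation, which factorises over sites. Since $|\E_\nu e^{it\eta_x}|^2\le1-\delta\sin^2t$, its modulus is at most
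\[
\exp\Big(-\frac\delta2\sum_{x\notin S}\sin^2\big(\pi a+\pi kx/n+t_x\big)\Big).
\]
For $0<k<n$ we have $\sum_{x=1}^Ne^{2\pi ikx/n}=0$, so $\sum_{x=1}^N\sin^2(\pi a+\pi kx/n)=N/2$. As $\sin^2$ is $1$-Lipschitz, the sum in the exponent is at least $N/4-|S|$.
\end{proof}

\begin{corollary}\label{cor:static}
The following hold for large $N$, uniformly over confining feedbacks and over $y$ with $\varpi(y)>0$.
\begin{enumerate}[i)]
\item $\mu(Y=y)=\varpi(y)(1+O(e^{-cN}))$. The law of $\eta$ under $\mu$ is at most $N^2$ times the uniform measure on $\{-1,1\}^{\T_N}$. Moreover, $\mu(K<N/4)\le e^{-cN}$ and $\E_\mu\psi_0\ge N^{-2}$.
\item For fixed $j$ and distinct sites $x_1,\dots,x_{2j}$,
\[
\E_\mu[\eta_{x_1}\cdots\eta_{x_{2j}}\mid Y=y]=(-1)^j\binom nj\binom N{2j}^{-1}+O(e^{-cN}).
\]
\item For deterministic $g$, $\E_\mu[(W_g-\frac12\sum_xg_x)^2\mid Y=y]=\frac14\sum_xg_x^2+O(\|g\|_\infty^2)$.
\item Under $\mu$, $\mathscr U^N_0(\phi)$ converges in law to a centred Gaussian variable with variance $\frac14(\|\phi\|_{L^2}^2-\scal{\phi,1}^2)$.
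\end{enumerate}
\end{corollary}

\begin{proof}
Let $\nu$ be either the uniform measure or the product measure $\nu_0$ with means $m_0(x/N)$. In both cases $\E_\nu\sum_x\eta_x=O(1)$, so $\nu(\mathcal A)\ge cN^{-1/2}$ by the local limit theorem for independent Bernoulli variables. Lemma~\ref{lem:fourier} gives $\nu(\mathcal A_y)=\frac1n\nu(\mathcal A)(1+O(e^{-cN}))\ge N^{-2}$. This proves the first two claims of i). The third follows because $\kappa_1,\dots,\kappa_{N-1}$ are independent fair coins under the uniform measure. The fourth follows from $\E_\mu[\psi_0\mid Y=y]\ge\nu_0(\mathcal A_y)$.

By the same lemma, for fixed $|S|$ the averages of $\Psi$ over $\mathcal A_y$ and over $\mathcal A$ differ by $O(e^{-cN})$. By exchangeability, the average of $\eta_{x_1}\cdots\eta_{x_{2j}}$ over $\mathcal A$ is $\binom N{2j}^{-1}$ times the coefficient of $a^{2j}$ in $\prod_x(1+a\eta_x)=(1-a^2)^n$; this identity also appears in \cite[Appendix~B]{ghr25}. This proves ii).

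For iii), expand the square of $W_g-\frac12\sum_xg_x=-\frac12\sum_xg_x\eta_x\eta_{x+1}$. Off the diagonal there are $2N$ two-point correlations, each $O(N^{-1})$, and at most $N^2$ four-point correlations, each $O(N^{-2})$.

For iv), take $S=\emptyset$ and $t_x=t\phi_x/(2\sqrt N)$. This reduces the claim to the uniform measure on $\mathcal A$, where it is the central limit theorem for sampling without replacement \cite{ww44}.
\end{proof}

\end{document}
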